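\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Borel Subgroups of Dixmier Groups]{A Short Proof of the Classification of Borel Subgroups of Dixmier Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of results}
\label{S1}

A linear algebraic group has a single conjugacy class of Borel subgroups. An infinite-dimensional group may have many, and counting them is a way to tell such groups apart. Berest, Eshmatov and Eshmatov \cite{BEE} did this for the \emph{Dixmier groups} $G_n$, the automorphism groups of the domains Morita equivalent to the first Weyl algebra. Their main theorem matches the conjugacy classes of non-abelian Borel subgroups of $G_n$ with the partitions of $n$. We give a short proof of this theorem and of the classification behind it.

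Let $G$ be the group of automorphisms of the free algebra $\C\langle x,y\rangle$ that fix $[x,y]$. It acts transitively \cite{BW} on each Calogero--Moser space
$$
\CC_n=\{(X,Y)\in \mathcal{M}_n(\C)^2 : \rk([X,Y]+I_n)=1\}/\PGL_n(\C),
$$
where $\CC_0$ is a point. Following \cite{BEE}, we take $G_n$ to be the stabilizer of a basepoint $P_0\in\CC_n$, with the ind-Zariski topology inherited from $G=G_0$. Its \emph{Borel subgroups} are its maximal connected solvable subgroups.

\subsection*{Main results}
Let $B\subset G$ consist of the triangular maps $(ax+q(y),\,a^{-1}y+f)$, and let $T\subset B$ be the torus of scalings $t_a=(ax,\,a^{-1}y)$. For $g\in G$, put
$$
B_g:=g^{-1}Bg\cap G_n ,
$$
and write $B_g^\circ$ for the identity component of this group.

\begin{theorem}
\label{T1}
For every $n\ge0$, the map $Bg\mapsto B_g^\circ$ is a bijection from $B\backslash G$ onto the set of Borel subgroups of $G_n$. It induces a bijection between the $B$-orbits in $\CC_n$ and the conjugacy classes of Borel subgroups of $G_n$. In particular, the Borel subgroups of $G$ are the conjugates of $B$.
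\end{theorem}

The structure of each Borel subgroup can be read off from the action of $T$.

\begin{theorem}
\label{T2}
Let $\OO\subseteq\CC_n$ be the $B$-orbit of $gP_0$.
\begin{enumerate}
\item[(A)] If $T$ acts freely on $\OO$, then $B_g$ is connected and abelian.
\item[(B)] If $T$ has a fixed point in $\OO$, then $B_g$ is connected and non-abelian.
\item[(C)] Otherwise, $B_g^\circ$ is abelian and has finite index $>1$ in $B_g$.
\end{enumerate}
Thus $B_g$ is itself a Borel subgroup exactly in cases {\rm (A)} and {\rm (B)}.
\end{theorem}

Counting the orbits of type (B) gives the main theorem.

\begin{theorem}
\label{T3}
For every $n\ge0$, the partitions of $n$ parametrize the conjugacy classes of non-abelian Borel subgroups of $G_n$. Hence there are $p(n)$ such classes.
\end{theorem}

The same argument yields the analogue of Steinberg's characterization of Borel subgroups, together with its chief application.

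\begin{theorem}
\label{T4}
A non-abelian subgroup of $G_n$ is Borel exactly when it is maximal among the solvable subgroups of $G_n$ and has no proper subgroup of finite index.
\end{theorem}

\begin{corollary}
\label{C1}
If $G_m\cong G_n$ as abstract groups, then $m=n$.
\end{corollary}

These are Theorems 3--6 and Corollary 1 of \cite{BEE} (we refer throughout to the arXiv version), with one correction. It is asserted in \cite[\S6.4]{BEE} that every Borel subgroup is one of the groups $B_g$, so that only orbits of types (A) and (B) contribute. This overlooks the groups $B_g^\circ$ of type (C), which occur already for $n=2$ (Section~\ref{Sex}). Theorem 4 of \cite{BEE} should therefore be read as the criterion for $B_g$ to be Borel, and in that form it is part of Theorem~\ref{T2}. The additional Borel subgroups are abelian, so the other statements above are unaffected.\footnote{In condition (B1) of \cite[Theorem 6]{BEE}, $G$ is a misprint for $G_n$, as the proof given there shows.}

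The original proof rests on the Friedland--Milnor classification of plane automorphisms and on Lamy's classification of subgroups \cite{L}. It also uses the adelic Grassmannian to prove that stabilizers are connected, and Wilson's cell decomposition of $\CC_n$, with explicit matrices, to separate the $T$-fixed points. The later work known to us concerns automorphism groups of varieties, and so bears on the case $n=0$. Furter and Poloni \cite{FP} showed that the triangular group is maximal solvable in every dimension. Arzhantsev and Zaidenberg \cite{AZ}, whose approach is the closest to ours, treat toric surfaces by combining actions on trees with an algebraicity theorem of Cantat, Regeta and Xie \cite{CRX}. A general theory of connected solvable automorphism groups, which covers the plane, is developed in \cite{CKRS}; see also \cite{CDR}.

We use none of these classification or algebraicity theorems. One computation with triangular maps shows that an uncountable solvable subgroup of $G$ fixes a vertex of the Bass--Serre tree. What remains takes place in $B$, which is a union of ordinary solvable algebraic groups. There, Jordan decomposition describes the stabilizers, and a single limit separates the fixed points. Besides standard facts on trees, algebraic groups and ind-groups, we quote three older results, all of which are also quoted in \cite{BEE}: the amalgam structure of $G$, its transitivity on $\CC_n$, and Wilson's enumeration of the $T$-fixed points.

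The first part of \cite{BEE} deals with a separate question. It proves that $G$ is doubly transitive on $\CC_n$, and transitive on products of distinct spaces $\CC_{n_i}$. Both facts are special cases of the next theorem, which was conjectured there and then deduced from these two cases by Kuyumzhiyan \cite{K}. We add a direct proof of it.

\begin{theorem}
\label{T5}
Let $(P_1,\dots,P_m)$ and $(Q_1,\dots,Q_m)$ be tuples, each of pairwise distinct points, with $P_i,Q_i\in\CC_{n_i}$ and $n_i\ge1$. Then there is $g\in G$ with $gP_i=Q_i$ for all $i$.
\end{theorem}

Section~\ref{S2} lists the facts that we quote. Section~\ref{S3} proves Theorems~\ref{T1}--\ref{T4} and Corollary~\ref{C1}. Section~\ref{S4}, which is independent of Section~\ref{S3}, proves Theorem~\ref{T5}.

\section{Preliminaries}
\label{S2}

\subsection{The group $G$ and its tree}
\label{S2.1}
We write an element of $G$ as a pair of noncommutative polynomials, and we compose pairs as maps. This reverses the multiplication of algebra automorphisms, which has no effect on subgroups or their conjugacy. Put
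$$
\Phi_p=(x,\,y+p(x)),\qquad \Psi_q=(x+q(y),\,y).
$$
Let $A$ be the group of affine maps with linear part in $\SL_2(\C)$, and let $U=A\cap B$.

\begin{theorem}[\cite{Cz}, \cite{ML}]
\label{Tam}
$G=A*_UB$. In particular, the $\Phi_p$ and $\Psi_q$ generate $G$.
\end{theorem}

Hence $G$ acts without inversions on the tree $\TT$ whose edges $gU$ join the vertices $gA$ and $gB$ (see \cite[I.4]{Se}). We call these vertices of type $A$ and of type $B$. The edges at the vertex $A$ form the set $A/U=\mathbb{P}^1$ of lines through the origin of $\C^2$, on which $A$ acts through linear parts.

The elements of degree at most $d$ form an affine variety $G^{(d)}$, since a pair with commutator $[x,y]$ is automatically invertible \cite{Di}. This filtration defines the ind-group structure to which the theorems refer: a subset of $G$ is closed if it meets every $G^{(d)}$ in a Zariski closed set. We need two general properties of this topology. First, the closure of a solvable subgroup is a solvable subgroup, because commutators are continuous in each variable (see \cite[Lemma 2.3]{FP}). Second, a countable closed set is discrete, because it meets every $G^{(d)}$ in a finite set.

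\subsection{The Calogero--Moser spaces}
The space $\CC_n$ is an affine variety \cite{W}, and $G$ acts on it by evaluating pairs of polynomials at $(X,Y)$. The action of each $G^{(d)}$ is given by polynomial formulas, so stabilizers are closed.

\begin{theorem}[\cite{BW}]
\label{TBW}
Each $\CC_n$ is a single $G$-orbit.
\end{theorem}

\begin{theorem}[{\cite[\S6]{W}}]
\label{TW}
The $T$-fixed points of $\CC_n$ are in bijection with the partitions of $n$.
\end{theorem}

\section{Borel Subgroups}
\label{S3}

\subsection{Solvable subgroups of $G$}
We start with a variant of a computation of Lamy \cite[Proposition 3.3]{L}; see also \cite{FL, MO}.

\begin{lemma}
\label{Lpath}
The pointwise stabilizer in $G$ of a geodesic path with seven edges in $\TT$ is a finite cyclic group.
\end{lemma}

\begin{proof}
The path contains consecutive vertices $v_{-3},\dots,v_3$ with $v_0$ of type $A$. Since $A$ is doubly transitive on $\mathbb{P}^1$, we may assume that $v_0=A$, $v_1=B$ and $v_{-1}=wB$, where $w=(-y,x)$. An element $h$ fixing the path then has diagonal linear part:
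$$
h=(ax+e,\ a^{-1}y+f).
$$
We have $v_2=\Psi_qA$ for some $q$ of degree $d\ge2$. As $h$ fixes $v_2$, the map
$$
\Psi_q^{-1}h\,\Psi_q=\bigl(ax+e+a\,q(y)-q(a^{-1}y+f),\ a^{-1}y+f\bigr)
$$
is affine. The coefficient of $y^d$ gives $a^{d+1}=1$.

Suppose that $a=1$. The linear part of the last map is then unipotent. It preserves two lines, because $h$ fixes two edges at $v_2$, so it is the identity. Thus $q(y)-q(y+f)$ is constant, which forces $f=0$. After conjugation by $w$, the same argument on the other half of the path gives $e=0$. Therefore $h\mapsto a$ embeds the stabilizer in the group of $(d+1)$-st roots of unity.
\end{proof}

The next lemma holds for any action on a tree without inversions. It is due to Tits \cite{Ti}; we include a proof.

\begin{lemma}
\label{Lend}
If a solvable subgroup $H\subset G$ fixes no vertex of $\TT$, then a subgroup of index at most $2$ in $H$ fixes an end of $\TT$.
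\end{lemma}

\begin{proof}
Let $K$ be the last term of the derived series of $H$ that fixes no vertex. It fixes at most two ends, since three ends determine a vertex, and $H$ permutes these ends. So it suffices to find one end fixed by $K$. We work in the nonempty subtree $S$ fixed by $[K,K]$, on which the elements of $K$ commute.

If some $k\in K$ fixes no vertex of $S$, it translates along a unique axis \cite[I.6.4]{Se}. Then $K$ preserves this axis and its direction, and so fixes its ends.

Otherwise each $k\in K$ has a nonempty fixed subtree $S^k$, which is $K$-invariant. Choose a vertex $o\in S$, and let $v_k$ be the vertex of $S^k$ nearest to $o$. For $k,l\in K$, the vertex $z$ of $S^k$ nearest to $v_l$ is also fixed by $l$. Hence $v_k$ and $v_l$ both lie on $[o,z]$, and the one farther from $o$ is fixed by both $k$ and $l$. The segments $[o,v_k]$ are thus nested. None of them is the longest, for its endpoint would be fixed by $K$. Their union is therefore a ray, and each $k$ fixes all but finitely many of its vertices.
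\end{proof}

\begin{proposition}
\label{Psolv}
Let $H$ be a solvable subgroup of $G$.
\begin{enumerate}
\item[(a)] If $H$ is uncountable, then it fixes a vertex of $\TT$.
\item[(b)] If $H$ is connected, or if $H$ is non-abelian and has no proper subgroup of finite index, then $H$ lies in a conjugate of $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $H$ is connected, we may replace it by its closure. Suppose that $H$ fixes no vertex. By Lemma~\ref{Lend}, a subgroup $H_1$ of index at most $2$ fixes the end of a ray $v_0,v_1,\dots$ This gives a homomorphism
$$
\tau:H_1\to\Z,\qquad hv_i=v_{i+\tau(h)}\quad\text{for } i\gg0 .
$$
By Lemma~\ref{Lpath}, $\ker\tau$ is the union of an increasing sequence of finite cyclic groups. So $H$ is countable, which proves (a). If $H$ is connected, then it is closed and countable, hence discrete, hence trivial. If $H$ has no proper subgroup of finite index, then $H=\ker\tau$ is abelian. In both cases of (b) we have a contradiction, so $H$ fixes a vertex.

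If this vertex has type $B$, we are done. Otherwise we may assume that $H\subseteq A$. Under either hypothesis of (b), the Zariski closure of the image of $H$ in $\SL_2(\C)$ is connected and solvable. By the Lie--Kolchin theorem it preserves a line. Thus $H$ fixes an edge, and with it a vertex of type $B$.
\end{proof}

\subsection{The action of $B$ on $\CC_n$}
For $b=(ax+r(y),\,a^{-1}y+f)\in B$, put $\chi(b)=a$. This is a character of $B$, and
\begin{equation}
\label{conj}
b^{-1}\,\Psi_q\,b=\Psi_{\tilde q},\qquad \tilde q(y)=a^{-1}q(a^{-1}y+f).
\end{equation}
For $d\ge1$, the set $B^{(d)}=B\cap G^{(d)}$ is a connected solvable linear algebraic group, with maximal torus $T$ and unipotent radical $B^{(d)}\cap\ker\chi$. For $P=(X,Y)\in\CC_n$, put
$$
B(P)=\Stab_B(P),\qquad N(P)=B(P)\cap\ker\chi .
$$
Note that $B_g=g^{-1}B(gP_0)\,g$.

\begin{lemma}
\label{LN}
The group $N(P)$ is connected and uncountable, and the only vertex of $\TT$ that it fixes is $B$. If $n\ge1$, it is abelian.
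\end{lemma}

\begin{proof}
Each $N(P)\cap B^{(d)}$ is a unipotent algebraic group over $\C$, hence connected. So $N(P)$ is connected. It contains $\Psi_q$ for every multiple $q$ of the characteristic polynomial of $Y$ (for every $q$, if $n=0$), so it is uncountable. Take such a $q$ of degree at least $2$. By \eqref{conj}, no $B$-conjugate of $\Psi_q$ lies in $U$. Thus $\Psi_q$ fixes no edge at the vertex $B$, and hence no other vertex.

If $n\ge1$ and $(x+q(y),\,y+f)$ fixes $P$, then $\Tr(Y+fI_n)=\Tr Y$, so $f=0$. Hence $N(P)$ consists of maps $\Psi_q$, and these commute.
\end{proof}

\begin{lemma}
\label{Lchi}
A number $a\in\C^*$ lies in $\chi(B(P))$ if and only if $t_a$ fixes a point of the $B$-orbit of $P$.
\end{lemma}

\begin{proof}
If $t_a$ fixes $bP$, then $b^{-1}t_ab\in B(P)$ has character $a$. Conversely, let $h\in B(P)\cap B^{(d)}$ have character $a$. Its semisimple part $h_s$ lies in the same algebraic group and has the same character. Every semisimple element of $B^{(d)}$ is conjugate into $T$ \cite[10.6]{Bo}. So $bh_sb^{-1}=t_a$ for some $b\in B$, and $t_a$ fixes $bP$.
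\end{proof}

The last lemma uses contraction by the torus, as in \cite[\S6]{W} and \cite[\S6.5]{BEE}, but it needs no description of the fixed points.

\begin{lemma}
\label{Lfix}
A $B$-orbit in $\CC_n$ contains at most one $T$-fixed point.
\end{lemma}

\begin{proof}
Let $n\ge1$, and let $P=(X,Y)$ and $Q=bP$ be fixed by $T$. The trace of the second matrix vanishes at both points, so $b$ has no translation in $y$. As $T$ fixes $P$, it follows that $Q=\Psi_qP$ for some $q$. For every $a\in\C^*$ we then have
$$
Q=t_a\Psi_qt_a^{-1}P=(X+a\,q(aY),\,Y).
$$
Letting $a\to0$ gives $Q=P$.
\end{proof}

\subsection{Borel subgroups of $G_n$}

\begin{proof}[Proof of Theorem~\ref{T1}]
The groups $B_g^\circ$ are connected and solvable. By Proposition~\ref{Psolv}(b), every connected solvable subgroup of $G_n$ lies in one of them. By Lemma~\ref{LN}, $B_g^\circ$ contains $g^{-1}N(gP_0)g$, so its only fixed vertex is $g^{-1}B$. Hence $B_g^\circ\subseteq B_{g'}^\circ$ implies $Bg=Bg'$. These three facts give the first bijection.

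For $h\in G_n$ we have $B_{gh}^\circ=h^{-1}B_g^\circ h$. The conjugacy classes therefore correspond to the double cosets $BgG_n$, and by Theorem~\ref{TBW} to the $B$-orbits in $\CC_n$. For $n=0$, the group $B_g=g^{-1}Bg$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The group $B_g$ is conjugate in $G$ to $B(P)$, for any $P\in\OO$. In case (B), choose $P$ fixed by $T$. Then $B(P)=T\ltimes N(P)$ is connected. It is non-abelian, since it contains some $\Psi_q\ne1$, and $t_2$ does not commute with $\Psi_q$ by \eqref{conj}.

Now suppose that $T$ has no fixed point in $\OO$. Then $n\ge1$, and the stabilizers in $T$ of the points of $\OO$ are finite. A torus acting on an affine variety has only finitely many distinct stabilizers, as one sees by embedding the variety in a linear representation. So $\chi(B(P))$ is finite by Lemma~\ref{Lchi}. By Lemma~\ref{LN}, the identity component of $B(P)$ is then the abelian group $N(P)$. Its index is the order of $\chi(B(P))$, which by Lemma~\ref{Lchi} equals $1$ exactly when $T$ acts freely on $\OO$.
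\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Theorems~\ref{T1} and~\ref{T2}, the classes in question correspond to the $B$-orbits that contain a $T$-fixed point. By Lemma~\ref{Lfix}, they correspond to the fixed points themselves. Now apply Theorem~\ref{TW}.
\end{proof}

\subsection{Steinberg's characterization}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $H$ be a non-abelian Borel subgroup. Then $H=B_g$, and $H$ is isomorphic to $T\ltimes N(P)$ for a $T$-fixed point $P$. A solvable subgroup of $G_n$ containing $H$ is uncountable, so it fixes a vertex by Proposition~\ref{Psolv}(a). This vertex can only be $g^{-1}B$, so the subgroup equals $H$. Moreover, in $T$ and in any unipotent group over $\C$, every element has roots of all orders. Hence $T$ and $N(P)$ map trivially to every finite group, and $H$ has no proper subgroup of finite index.

Conversely, let $H$ be non-abelian with the two stated properties. By Proposition~\ref{Psolv}(b), $H$ lies in some $B_g$, and $H=B_g$ by maximality. Since $B_g^\circ$ has finite index in $B_g$, we get $H=B_g^\circ$, which is Borel.
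\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
By Theorem~\ref{T4}, an abstract isomorphism preserves non-abelian Borel subgroups, so $p(m)=p(n)$ by Theorem~\ref{T3}. This gives $m=n$ unless $\{m,n\}=\{0,1\}$. The Borel subgroups of $G_1$ are metabelian by Lemma~\ref{LN}. The Borel subgroup $B$ of $G_0$ is not, because $[B,B]$ contains the noncommuting maps $(x+y,\,y)$ and $(x,\,y+1)$.
\end{proof}

\subsection{An example}
\label{Sex}
To see that case (C) occurs, take as basepoint of $\CC_2$ the pair
$$
X=\frac12\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
Y=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
Exchanging the basis vectors turns $(X,Y)$ into $(-X,-Y)$, so $t_{-1}$ fixes this point. Along its $B$-orbit the second matrix has two distinct eigenvalues, so the orbit contains no $T$-fixed point. The corresponding Borel subgroup of $G_2$ is
$$
N(P_0)=\{\Psi_q : q(1)=q(-1)=0\}.
$$
It is normalized by $t_{-1}\in G_2$, which it does not contain. Thus, contrary to \cite[\S6.4]{BEE}, an abelian Borel subgroup can be smaller than its normalizer.

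\section{Infinite Transitivity}
\label{S4}

As in \cite[\S10]{BW} and \cite{K}, we separate eigenvalues and then interpolate. The difference lies in Lemma~\ref{Lsep}, which \cite{K} derives from the two transitivity theorems of \cite{BEE}, and which we obtain from the equations of motion.

\subsection{Auxiliary results}
Write an element of $G$ as a product of maps $\Phi_p$ and $\Psi_q$, and multiply all the polynomials by a parameter. This joins the element to the identity by a morphism $\C\to G$. By translation, any two elements are joined in this way. Hence $G$ is irreducible: finitely many nonempty open subsets always have a common point.

Call $(X,Y)\in\CC_n$ \emph{regular} if the eigenvalues $x_1,\dots,x_n$ of $X$, its \emph{positions}, are distinct. If such an $X$ is diagonal, then $[X,Y]+I_n$ has rank one and unit diagonal, so a diagonal conjugation makes all its entries equal to $1$. This means that $Y_{ij}=(x_i-x_j)^{-1}$ for $i\ne j$, while the \emph{momenta} $p_i=Y_{ii}$ are arbitrary. A regular point is thus determined by the set of pairs $(x_i,p_i)$, and $\Phi_f$ adds $f(x_i)$ to $p_i$.

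Along the flow $(X+tY,\,Y)$, the first and second order perturbation formulas for a simple eigenvalue give the Calogero--Moser equations (cf.\ \cite{KKS}):
\begin{equation}
\label{CM}
\dot x_i=p_i,\qquad
\ddot x_i=2\sum_{j\ne i}\frac{Y_{ij}Y_{ji}}{x_i-x_j}=-2\sum_{j\ne i}\frac1{(x_i-x_j)^3}.
\end{equation}

\begin{lemma}
\label{Lsep}
Let $P\in\CC_n$ and $P'\in\CC_{n'}$ be distinct points. For some $g\in G$, the points $gP$ and $gP'$ are regular and have no position in common.
\end{lemma}

\begin{proof}
By Theorem~\ref{TBW} and irreducibility, the orbit of $(P,P')$ contains pairs of regular points. Replace $(P,P')$ by such a pair with the least number $k$ of common positions, numbered so that $x_i=x_i'$ for $i\le k$. Suppose that $k\ge1$.

Apply any $\Phi_f$ to both points, and then the flow. For small $t$ the points stay regular and no new coincidences appear. By minimality, $x_i(t)=x_i'(t)$ for $i\le k$. In particular, $p_i=p_i'$ for $i\le k$. As $P\ne P'$, one of the two points, say $P$, has a further position $x_{k+1}$.

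Now write out $\ddot x_1(t)=\ddot x_1'(t)$ using \eqref{CM}, cancel the terms with $j\le k$, and differentiate at $t=0$:
$$
\sum_{j>k}\frac{\dot x_1-\dot x_j}{(x_1-x_j)^4}
=\sum_{j>k}\frac{\dot x_1-\dot x_j'}{(x_1-x_j')^4}.
$$
Here $\dot x_j=p_j+f(x_j)$ and $\dot x_j'=p_j'+f(x_j')$. By interpolation, we can change $f(x_{k+1})$ while keeping the values of $f$ at all other positions of $P$ and $P'$. This changes exactly one term of the identity, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{T5}}
Put $N=n_1+\dots+n_m$. To a tuple of points $(X_i,Y_i)\in\CC_{n_i}$ attach the list $c=(c_1,\dots,c_m)\in\C^N$ of characteristic polynomials of the $X_i$. Call the tuple \emph{separated} if $c_1\cdots c_m$ has no multiple root. By interpolation, the maps $\Phi_f$ give arbitrary values to the $N$ momenta of a separated tuple. Hence separated tuples with the same $c$ lie in one $G$-orbit.

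By Lemma~\ref{Lsep} and irreducibility (or by Theorem~\ref{TBW}, if $m=1$), every tuple of distinct points can be moved to a separated one. Choose its momenta freely and apply $(x+y,\,y)$. The new first matrices $X_i+Y_i$ have fixed off-diagonal entries and arbitrary diagonal entries. As polynomials in these diagonal entries, the coefficients of the $c_i$ are algebraically independent, because their top-degree parts are, up to sign, the elementary symmetric functions of the respective diagonals (cf.\ \cite{F}). So the values of $c$ on the orbit contain a dense open subset of $\C^N$.

It follows that the orbits of $(P_1,\dots,P_m)$ and $(Q_1,\dots,Q_m)$ share a value of $c$ for which $c_1\cdots c_m$ has no multiple root. They therefore coincide. \qed

\begin{thebibliography}{CKRS}

\bibitem[AZ]{AZ} I.~Arzhantsev and M.~Zaidenberg, \emph{Borel subgroups of the automorphism groups of affine toric surfaces}, arXiv:2507.09679.

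\bibitem[BEE]{BEE} Yu.~Berest, A.~Eshmatov and F.~Eshmatov, \emph{Dixmier groups and Borel subgroups}, arXiv:1401.7356; Adv. Math. \textbf{286} (2016), 387--429.

\bibitem[BW]{BW} Yu.~Berest and G.~Wilson, \emph{Automorphisms and ideals of the Weyl algebra}, Math. Ann. \textbf{318} (2000), 127--147.

\bibitem[Bo]{Bo} A.~Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem[CKRS]{CKRS} S.~Cantat, H.~Kraft, A.~Regeta and I.~van Santen, \emph{Solvable automorphism groups of varieties}, arXiv:2605.13515.

\bibitem[CRX]{CRX} S.~Cantat, A.~Regeta and J.~Xie, \emph{Families of commuting automorphisms, and a characterization of the affine space}, Amer. J. Math. \textbf{145} (2023), 413--434.

\bibitem[CDR]{CDR} M.~Chitayat, D.~Daigle and A.~Regeta, \emph{Borel subgroups of the automorphism group of an affine variety}, arXiv:2610.06664.

\bibitem[Cz]{Cz} A.~Czerniakiewicz, \emph{Automorphisms of a free associative algebra of rank $2$, I, II}, Trans. Amer. Math. Soc. \textbf{160} (1971), 393--401; \textbf{171} (1972), 309--315.

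\bibitem[Di]{Di} W.~Dicks, \emph{A commutator test for two elements to generate the free algebra of rank two}, Bull. London Math. Soc. \textbf{14} (1982), 48--51.

\bibitem[F]{F} S.~Friedland, \emph{Inverse eigenvalue problems}, Linear Algebra Appl. \textbf{17} (1977), 15--51.

\bibitem[FL]{FL} J.-P.~Furter and S.~Lamy, \emph{Normal subgroup generated by a plane polynomial automorphism}, Transform. Groups \textbf{15} (2010), 577--610.

\bibitem[FP]{FP} J.-P.~Furter and P.-M.~Poloni, \emph{On the maximality of the triangular subgroup}, Ann. Inst. Fourier \textbf{68} (2018), 393--421; arXiv:1605.06344.

\bibitem[KKS]{KKS} D.~Kazhdan, B.~Kostant and S.~Sternberg, \emph{Hamiltonian group actions and dynamical systems of Calogero type}, Comm. Pure Appl. Math. \textbf{31} (1978), 481--507.

\bibitem[K]{K} K.~Kuyumzhiyan, \emph{Infinite transitivity for Calogero--Moser spaces}, Proc. Amer. Math. Soc. \textbf{148} (2020), 3723--3731; arXiv:1807.05723.

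\bibitem[L]{L} S.~Lamy, \emph{L'alternative de Tits pour $\mathrm{Aut}[\C^2]$}, J. Algebra \textbf{239} (2001), 413--437.

\bibitem[ML]{ML} L.~Makar-Limanov, \emph{Automorphisms of a free algebra with two generators}, Funct. Anal. Appl. \textbf{4} (1970), 262--264.

\bibitem[MO]{MO} A.~Minasyan and D.~Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. \textbf{362} (2015), 1055--1105.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[Ti]{Ti} J.~Tits, \emph{A ``theorem of Lie--Kolchin'' for trees}, in: Contributions to Algebra, Academic Press, 1977, 377--388.

\bibitem[W]{W} G.~Wilson, \emph{Collisions of Calogero--Moser particles and an adelic Grassmannian}, Invent. Math. \textbf{133} (1998), 1--41.

\end{thebibliography}
\end{document}
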